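\documentclass{iau}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lead}[1]{\medskip\noindent{\bf #1}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\title[Continuous-wave searches at minimal cost]
{Searches for continuous gravitational waves at minimal computing cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pubyear{2026}

\begin{document}
\maketitle

\begin{abstract}
Upper limits from directed and all-sky searches for continuous gravitational waves depend on the available computing. Let $R\propto h_0^2$ be the signal power to be excluded in Gaussian noise, and let $N_k$ be the range in cycles of the $k$th phase parameter. A two-stage search is shown to reach every $R$ down to the threshold of an exhaustive coherent search. Apart from logarithms and reading the data, it costs $\max_j N_1\cdots N_j/R^{\sigma_j}$, where $\sigma_j=\max\{2j,j(j+1)/2\}$. A matching lower bound holds for every hierarchical search that decides each parameter point with a bounded number of tests on quadratic statistics. When frequency and spin-down dominate, the strain limit at cost $\mathcal C$ improves from the $(N_1N_2/\mathcal C)^{1/6}$ of optimized StackSlide and coherent pruning to $(N_1N_2/\mathcal C)^{1/8}$. The results are asymptotic, and no detector data are analysed.
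\end{abstract}

Spinning neutron stars have been sought as gravitational-wave sources for decades, with steadily falling upper limits. Riles (2012) summarized the results of the initial LIGO and Virgo detectors and stressed how much sensitivity is lost when the source parameters are unknown. Part of that loss is statistical. The rest arises because the best filter is too expensive to apply. Prix \& Shaltev (2012) optimized the StackSlide method at fixed cost, but noted that the optimal method for a search stage was essentially unknown.

This article reduces the computational loss and proves that, within a broad class of searches, only logarithmic savings remain. It lowers no published numerical limit. What it improves is the limit attainable from given data with a given number of operations.

Measure time in units of the observation span $T$, and write $e(y)=e^{2\pi iy}$. The whitened, heterodyned data at times $t_n=n/N$, $0\le n<N$, are
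\begin{equation}
x_n=s_n+w_n,\qquad s_n=\sqrt{R/N}\,a_n\,e(P_\theta(t_n)).
\end{equation}
Here $N$ is a power of two and the $w_n$ are independent standard complex Gaussians. The strength $R\propto h_0^2T$ is half the squared matched-filter signal-to-noise ratio. The unknown envelope $a$ carries the initial phase, polarization, antenna pattern and data gaps. It lies in a set $\mathcal A$ of sequences with mean square $1$ and $|a_n|\le C_a$. For each $\eta>0$, $\mathcal A$ is assumed to have a supremum-norm $\eta$-net of size bounded independently of $N$. The three usual kinds of search differ in what is known about the phase $P_\theta$.

Targeted searches know the phase, and their cost is negligible. The ellipticity limit of $7\times10^{-8}$ and the Crab energy fraction of 2\% quoted by Riles (2012) had fallen to $5.3\times10^{-9}$ and 0.009\% by the third advanced-detector run (Abbott et al.\ 2022).

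Directed searches know only the position. Their limits have gone from $7\times10^{-25}$ for Cas~A to about $4\times10^{-26}$ for Vela~Jr.\ (Abac et al.\ 2026a). In barycentric time the phase is
\begin{equation}\label{dir}
P_\theta(t)=\theta_1t+\theta_2t^2+\dots+\theta_dt^d,\qquad d\ge2 .
\end{equation}

All-sky searches, which have reached population-averaged limits of $9.7\times10^{-26}$ (Abac et al.\ 2026b), must also fit the orbital Doppler shift. I use the linear phase model for a circular orbit, with $d=4$ and $\Omega=2\pi T/(1\,{\rm yr})$:
\begin{equation}\label{sky}
P_\theta(t)=\theta_1t+\theta_2t^2+\theta_3\cos\Omega t+\theta_4\sin\Omega t .
\end{equation}

In both models $\theta$ ranges over $\Theta=\prod_k[-N_k,N_k]$, with $N_1\ge\dots\ge N_d\ge1$, and $N_3=N_4$ in (\ref{sky}). The frequency $f_\theta=P_\theta'$ obeys $|f_\theta|\le N/4$ on $\Theta$, so there is no aliasing. Put $M_j=N_1\cdots N_j$ and $M_0=1$. An exhaustive coherent search has of order $M=M_d$ templates. Define
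\begin{equation}
p_j=\tfrac{j(j+1)}2,\quad q_j=\tfrac{j(j-1)}2,\quad \sigma_j=\max\{2j,p_j\},\quad
B(R)=\max_{0\le j\le d}\frac{M_j}{R^{\sigma_j}} .
\end{equation}
Constants $C$, and those implied by $\lesssim$ and $\asymp$, depend only on $d$, $\Omega$, $C_a$, the net sizes and the $\varepsilon$ below. An operation is an arithmetic step, an elementary function or a table look-up.

\lead{Theorem 1.} {\it Fix $\varepsilon>0$. If $R$ is sufficiently large and $(1+\varepsilon)\ln M\le R\le\sqrt N$, there is a search with false-alarm probability at most $1\%$ that detects every signal of strength at least $R$ with probability at least $95\%$. Its number of operations is}
\[
\lesssim N(\ln N)^C+B(R)(\ln R)^C .
\]

A null result thus gives a worst-case limit, valid for every $\theta$ and every orientation. It is shown below that no search of any cost reaches $R=(1-\varepsilon)\ln M$ for large $M$.

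For the converse, call a search {\it $m$-quadratic} if each $\theta$ is kept or discarded by a decision tree containing at most $m$ different tests. A test asks whether a statistic $x^*Ax$ exceeds a threshold, the Hermitian matrix $A$ and the threshold being fixed in advance. Points may share statistics, and a statistic is evaluated only if some tree reaches it. The $\mathcal F$-statistic, StackSlide and Weave sums (Wette et al.\ 2018), PowerFlux sums, cross-correlation (Dhurandhar et al.\ 2008) and loosely coherent statistics (Dergachev 2010) all have this form when their weights are fixed.

\lead{Theorem 2.} {\it Let $R\ge1$ and fix an envelope $a$. Suppose an $m$-quadratic search keeps each $\theta$ with probability at least $95\%$ when that signal is present with strength $R$, and at most $5\%$ in noise. Then the expected number of statistics it evaluates in noise is $\gtrsim B(m^3R)$.}

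\medskip
The ingredients of the algorithm are known. Hierarchies that start on part of the data are due to Brady \& Creighton (2000) and Cutler et al.\ (2005); see also Dergachev \& Papa (2019). Recursive summation of power is due to Taylor (1974). Its use for linearly drifting signals (Siemion et al.\ 2013) implicitly contains the first-stage cost for $d=2$. Lemma~1 is a version, with controlled phase errors, of the polynomial fast folding of Kumar \& Zackay (2026). To my knowledge the law $B(R)$, its attainment down to the coherent threshold, and Theorem~2 are new.

Lemma~2 is a weak-type Fourier restriction estimate for orthonormal systems, a subject developed by Frank \& Sabin (2017). Cuenin, Denson \& Hickman (2026) have recently treated space curves. I have not determined how far their estimates contain Lemma~2, so I claim no priority for it and give a direct proof.

Both proofs use some elementary facts. The functions $f_\theta$, $\theta\in\mathbb R^d$, are the solutions of $f^{(d)}=0$ or of $f^{(4)}+\Omega^2f''=0$. Each has $O(1)$ monotone pieces on $[0,1]$. The linear map $\theta\mapsto(f_\theta^{(r)}(c))_{r<d}$ and its inverse are bounded uniformly in $c\in[0,1]$. If $I\subset[0,1]$ has length $\ell$ and $c\in I$, then
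\begin{equation}\label{jet}
\|f\|_I:=\sup_I|f|\asymp\sum_{r<d}\ell^r|f^{(r)}(c)| .
\end{equation}
Indeed, after rescaling $I$ to unit length, both sides are norms on the initial data. They vary continuously with $\ell\Omega\in[0,\Omega]$ and with the position of $c$, so compactness applies.

Call such a function {\it admissible} if $|f^{(r)}|\lesssim N_{r+1}$ for all $r<d$. This holds for $\theta\in\Theta$. By the ordering of the $N_k$, it holds on all of $[0,1]$ if it holds at one point. To {\it round $f$ on $I$ with tolerance $\xi$}, round each $f^{(r)}$ at the left end of $I$ to a multiple of $c_0\xi\ell^{-r}$. By (\ref{jet}), a small constant $c_0$ makes the change at most $\xi$ on $I$. The number of rounded functions within $\Xi\ge\xi$ of an admissible function on $I$ is
\begin{equation}\label{count}
\lesssim\prod_{k=1}^d\left(\frac\Xi\xi+\frac{N_k\ell^{k-1}}\xi\right).
\end{equation}
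Such products are expanded using $\prod_k(1+\nu_k)\asymp\max_{j\ge0}\nu_1\cdots\nu_j$ for decreasing positive $\nu_k$.

Fix a small constant $\eta$ and an element $b$ of an $\eta$-net of $\mathcal A$. The search is repeated for each $b$.

\lead{Lemma 1.} {\it Let $I$ be a dyadic interval of length $\delta\ge1/N$ with left end $c$. For each $f$ within $1/\delta$ of an admissible function on $I$ there is a filter
\[
z_I(f)=\sum_{t_n\in I}\bar b_nx_n\,e(-\psi_n),\qquad \Big|\psi_n-\int_c^{t_n}f\Big|\le\eta ,
\]
with $\psi_n$ independent of the data. Any number of these filters can be computed at cost $O(1)$ each, plus a total $\lesssim N\delta\ln^3N+\sum_{j=2}^dM_j\delta^{p_j}$.}

\step{Proof.} Give the dyadic subintervals of length $\ell_i=2^{-i}\delta$ the tolerance $\xi_i=\eta/[2(i+1)^2\ell_i]$. First round $f$ on $I$. For a rounded function $g$ on an interval $J$ with halves $J',J''$, let $g',g''$ be its roundings on the halves, and set
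\[
z_J(g)=z_{J'}(g')+e\Big(-\int_{J'}g\Big)z_{J''}(g'').
\]
For a single sample set $z=\bar b_nx_n$. The phase error at any sample is at most $\sum_i\xi_i\ell_i<\eta$.

Store each value when it is first computed. A function reached at level $i$ lies within $1/\delta+\sum_{k\le i}\xi_k\lesssim\xi_i$ of an admissible one. By (\ref{count}), level $i$ holds $\lesssim2^i\sum_{j=0}^d(i+1)^{2j}M_j\ell_i^{p_j}$ values. Summed over $i\le\log_2(N\delta)$, the terms $j=0,1$ give $O(N\delta\ln^3N)$. For $j\ge2$ the sum converges, because $p_j\ge3$, and gives $O(M_j\delta^{p_j})$. \hfill$\square$

\lead{Proof of Theorem 1.}

\step{Choice of segments.} Let $R_*$ be the largest power of two for which
\[
\beta:=\frac{R}{8C_a^2R_*}\ge2(d^2+d+2)\ln R .
\]
Thus $R_*\asymp R/\ln R$. Let $\alpha$ be the power of two in $[1/R_*,1]$ nearest to $R_*^2/N_3$, with $\alpha=1$ if $d=2$. Choose a dyadic window of length $\alpha$ on which $|b_n|^2$ has mean at least $1$. Divide it into $K=\alpha^2R_*^2$ segments of length $\delta=1/(\alpha R_*^2)\ge1/N$.

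The numbers $\nu_k=N_k\delta\alpha^{k-1}=N_k\alpha^{k-2}/R_*^2$ decrease with $k$, and
\begin{equation}\label{G}
G:=\max_j\nu_1\cdots\nu_j=\max_jM_j\delta^j\alpha^{q_j}\lesssim B(R_*)\lesssim B(R)(\ln R)^{\sigma_d}.
\end{equation}
There are three cases to check. If $d=2$ or $N_3\le R_*^2$, then $\alpha=1$ and the maximum occurs at some $j\le2$, where it is $M_j/R_*^{2j}$. If $R_*^2<N_3<R_*^3$, then $\nu_3\asymp1$ and $G\asymp M_3/R_*^6$. If $N_3\ge R_*^3$, then $\alpha=\delta=1/R_*$ and the maximum occurs at some $j\ge3$, where it is $M_j/R_*^{p_j}$.

\step{First stage.} Let $L=1+\log_2K$. Use tolerance $\eta/(L\delta)$ on each of the $L$ dyadic levels from the window down to the segments. For rounded $g$ define
\[
Y_I(g)=\frac{|z_I(g)|^2}{C_a^2N\delta}\ \ \hbox{on segments},\qquad
Y_J(g)=Y_{J'}(g')+Y_{J''}(g'')\ \ \hbox{on longer intervals}.
\]
Compute the value $Y(g)$ on the whole window for the roundings $g$ of all functions admissible at its left end. These form a box of $\lesssim L^dG$ lattice points.

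The accumulated rounding error is at most $\eta/\delta$. By (\ref{count}), the intervals of length $\ell$ together hold $\lesssim L^d(\alpha/\ell)\sum_jM_j\delta^j\ell^{q_j}$ values. The terms $j\le1$ are $\lesssim L^dN$. The others are $\lesssim L^dG$, since $q_j\ge1$ and $\ell\le\alpha$. Lemma~1 adds $\lesssim N\ln^3N+G$ for the $K$ segments, since $K\delta^{p_j}\le\delta^j\alpha^{q_j}$ for $j\ge2$.

In noise, $Y(g)=\sum_I\omega_IE_I$, where the $E_I$ are independent unit exponentials and the weights $0\le\omega_I\le1$ are known. Keep $g$ if $Y(g)>\sum_I\omega_I+\beta\sqrt K$. Apply Chernoff's bound with parameter $1/(2\sqrt K)$, using $-y-\ln(1-y)\le y^2$ on $[0,1/2]$. The survival probability in noise is then at most $e^{1/4-\beta/2}$.

\step{Second stage.} Let $\Gamma\subset\Theta$ be a cubic grid of $\lesssim M$ points, such that every $\theta\in\Theta$ has a $\gamma\in\Gamma$ with $\|f_\theta-f_\gamma\|_{[0,1]}\le\eta$. Divide $[0,1]$ into dyadic intervals $I$ of a common length in $[R^{-2},2R^{-2})$, with left ends $c_I$. For each $\gamma$ whose rounding on the window survived, compute
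\[
Z_\gamma=N^{-1/2}\sum_Ie(-P_\gamma(c_I))\,z_I(f_\gamma).
\]
Report a signal if some $|Z_\gamma|^2$ exceeds $y_0=R(1+\varepsilon/2)/(1+\varepsilon)$.

The tables of Lemma~1 cost $\lesssim N\ln^3N+B(R)$, because $2(p_j-1)\ge\sigma_j$ for $j\ge2$. If $f_\gamma$ rounds to $g$, they differ by at most $1/\delta\le R^2$ on a window of length at least $1/R$. By (\ref{jet}), $\gamma$ then lies in a known cube of side $\lesssim R^{d+1}$. Each survivor therefore costs $\lesssim R^{d(d+1)+2}$ operations, which by the choice of $\beta$ is $O(1)$ per first-stage template on average.

By (\ref{G}), the expected cost in noise obeys the stated bound. If the count ever exceeds 200 times that bound, stop and report a signal. This makes the bound deterministic and adds at most $0.5\%$ to the false-alarm probability.

\step{Error probabilities.} In noise each $|Z_\gamma|^2$ is a unit exponential. The remaining false-alarm probability is thus $\lesssim Me^{-y_0}\le e^{-\varepsilon R/(2+2\varepsilon)}$, which tends to zero.

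Given a signal, take $b$ within $\eta$ of $a$, take $\gamma$ as above, and let $g$ be the rounding of $f_\gamma$. On each first-stage segment the phase error, up to a constant, is at most $3\eta$. For small $\eta$, the average of $|\E z_I|$ over the segments is therefore at least
\[
\sqrt{RN}\,\delta\,(\cos6\pi\eta-C_a\eta)\ge\tfrac12\sqrt{RN}\,\delta .
\]
By Cauchy--Schwarz, the signal raises the mean of $Y(g)$ by $\lambda\ge R\alpha/(4C_a^2)=2\beta\sqrt K$. The variance is at most $K+2\lambda$. Chebyshev's inequality bounds the dismissal probability by $4(K+2\lambda)/\lambda^2\le\beta^{-2}+4/\beta$, which tends to zero.

Finally, $Z_\gamma$ has unit variance and $|\E Z_\gamma|\ge\sqrt R\,(\cos4\pi\eta-\eta)$. For small $\eta$ this exceeds $\sqrt{y_0}$ by a fixed multiple of $\sqrt R$, so the second-stage dismissal probability also tends to zero. \hfill$\square$

\medskip
The lower bound rests on the fact that one quadratic statistic can respond to only a small part of $\Theta$. Let $u_\theta$ be the unit vector with entries $N^{-1/2}e(P_\theta(t_n))$, and let $\|\cdot\|_F$ be the Frobenius norm.

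\lead{Lemma 2.} {\it Let $A$ be Hermitian with $\|A\|_F\le1$, and let $Q\ge1$. The set $X=\{\theta\in\Theta:u_\theta^*Au_\theta\ge1/Q\}$ has volume $V\lesssim|\Theta|/B(Q)$.}

\step{Proof.} We need $V\lesssim Q^{\sigma_j}N_{j+1}\cdots N_d$ for each $j\ge1$. This is trivial if $V=0$ or $Q\gtrsim N$. Fixing $\theta_{j+1},\dots,\theta_d$ merely conjugates $A$ by a diagonal unitary matrix. By Fubini's theorem it is enough to treat model (\ref{dir}) with $j=d\ge1$, and model (\ref{sky}) with $j=3,4$.

Let $\theta,\theta'$ be independent and uniform on $X$. Then
\[
Q^{-2}\le\big({\rm tr}\,A\,\E u_\theta u_\theta^*\big)^2\le\|\E u_\theta u_\theta^*\|_F^2=\E|u_{\theta'}^*u_\theta|^2 .
\]
A sum $\sum e(\chi(n))$ differs from the corresponding integral by $O(1)$ when $\chi'$ is monotone and $|\chi'|\le1/2$ (Titchmarsh 1986, Lemma 4.8). Hence $u_{\theta'}^*u_\theta=\int_0^1e(P_{\theta-\theta'})+O(1/N)$.

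In model (\ref{sky}), split $[0,1]$ into $O(1)$ equal intervals $J$ with $\Omega|J|\le1$. In model (\ref{dir}) take $J=[0,1]$. Outside the trivial case, some $J$ satisfies
\begin{equation}\label{Phi}
Q^{-2}\lesssim\Phi:=\E\Big|\int_Je(P_{\theta-\theta'})\Big|^2
=\iint_{J^2}\big|\E\,e(P_\theta(t)-P_\theta(t'))\big|^2dt\,dt' .
\end{equation}

\step{The cases $j\le3$.} By $L^2$ duality, $\Phi^{1/2}=|\E F(\theta)|$, where
\[
F(\theta)=\iint\phi(c,\tau)\,e\big(P_\theta(c+\tfrac\tau2)-P_\theta(c-\tfrac\tau2)\big)\,dc\,d\tau=:\int e(\theta_1\tau)F_\tau\,d\tau .
\]
Here $\|\phi\|_2=1$, $\phi$ is supported where $c\pm\tau/2\in J$, and $F_\tau$ does not depend on $\theta_1$. For $j=1$, Plancherel's theorem gives $\|F\|_2\le1$. For $j=2,3$ we show that
\begin{equation}\label{slice}
\|F_\tau\|_{L^{2j}(d\theta_2\cdots d\theta_j)}\lesssim|\tau|^{-(j-1)/(2j)}\|\phi(\cdot,\tau)\|_2 .
\end{equation}

For $j=2$ the phase in $F_\tau$ is $2\tau\theta_2c$, and (\ref{slice}) follows from the Hausdorff--Young and H\"older inequalities. For $j=3$ use the Stein--Tomas theorem: Fourier extension from a compact plane curve with nonvanishing curvature maps $L^2$ to $L^6(\mathbb R^2)$ (Stein 1993). In model (\ref{dir}) the $c$-dependent phase is $2\tau\theta_2c+3\tau\theta_3c^2$. The curve is a parabola, and rescaling $\theta_2,\theta_3$ gives (\ref{slice}).

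In model (\ref{sky}), rotate $(\theta_3,\theta_4)$ so that the orbital term is $\theta_3\sin\Omega(t-t_J)+\theta_4\cos\Omega(t-t_J)$, with $t_J$ the centre of $J$. Fix $\theta_4$ and absorb its phase into $\phi$. The remaining phase is $2\tau\theta_2c+2\theta_3\sin(\Omega\tau/2)\cos\Omega(c-t_J)$. The curve $(c,\cos\Omega(c-t_J))$ has nonvanishing curvature on $J$, and $|\sin(\Omega\tau/2)|\asymp|\tau|$. So (\ref{slice}) holds again.

The one-dimensional Sobolev inequality gives $\|F\|^2_{L^{2j}(d\theta_1)}\lesssim\int|\tau|^{1-1/j}|F_\tau|^2d\tau$. Minkowski's inequality and (\ref{slice}) now yield $\|F\|_{L^{2j}(d\theta_1\cdots d\theta_j)}\lesssim1$. By H\"older's inequality, $\Phi\lesssim V^{-1/j}$ in model (\ref{dir}). In model (\ref{sky}), integration over $\theta_4$ gives $\Phi\lesssim(N_4/V)^{1/3}$. With (\ref{Phi}), these are the required bounds.

\step{The case $j=d\ge4$.} Let $\mathcal T(H,\ell)$ be the set of $\zeta\in\mathbb R^d$ with $\|f_\zeta\|_I\le H$ on some interval $I\subset J$ of length $\ell$. Write
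\[
q=q_d\ge6,\qquad v=H^d\ell^{-q},\qquad W=V/v,\qquad \Psi(H,\ell)=\Pr\{\theta-\theta'\in\mathcal T(H,\ell)\}.
\]
The main step is the estimate
\begin{equation}\label{tang}
\Psi(H,\ell)\lesssim W^{-1/3}.
\end{equation}

Lay consecutive intervals $I_i$ of length $\ell/2$ inside $J$, and put $U_i=\{\zeta:\|f_\zeta\|_{I_i}\le H\}$. Then $\mathcal T(H,\ell)\subset U:=\bigcup_iU_i$, and $|U_i|\lesssim v$ by (\ref{jet}). Moreover, for every $\zeta$,
\begin{equation}\label{two}
|U_i\cap(\zeta+U_k)|\lesssim v\,(1+|i-k|)^{-4}.
\end{equation}
To see this for $i\ne k$, take as coordinates $f,f'$ at the left end of $I_i$ and $f,\dots,f^{(d-3)}$ at the left end of $I_k$. On the intersection, a derivative of order $r$ varies by $\lesssim H\ell^{-r}$. With $\Delta=|i-k|\ell/2$, the Jacobian of these coordinates has modulus $\asymp\Delta^{2(d-2)}$. For polynomials it is a confluent Vandermonde determinant. In model (\ref{sky}) it is a constant times $2-2\cos y-y\sin y\asymp y^4$, with $y=\Omega\Delta\le1$. The volume is thus
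\[
\lesssim H^d\ell^{-1-q_{d-2}}\Delta^{-2(d-2)}\asymp v\,|i-k|^{-2(d-2)},
\]
which proves (\ref{two}).

Suppose the intersection in (\ref{two}) is nonempty and $\mu\le1+|i-k|<2\mu$, where $\mu$ is a power of two. Then $\zeta\in U_i-U_k$. Applying (\ref{jet}) on $I_k$ and on the interval spanned by $I_i$ and $I_k$ gives $\|f_\zeta\|_{I_i}\le C_1H\mu^{d-1}$. Let $n_\mu(\zeta)$ count the indices $i$ satisfying this last inequality. Then
\[
|U\cap(\zeta+U)|\lesssim v\sum_\mu\mu^{-3}n_\mu(\zeta).
\]

Assume $W\ge1$ and set $\Lambda=W^{1/q}$. Let $C_2/2$ bound the number of components of any set $\{t\in J:|f_\zeta(t)|\le{\rm const}\}$. Call $\zeta$ good if $n_\mu(\zeta)\le C_2\Lambda\mu^{5/2}$ for all $\mu$. For good $\zeta$ we have $|U\cap(\zeta+U)|\lesssim v\Lambda$. For any other $\zeta$ some component is long, so that for some $\mu$
\[
\zeta\in\mathcal T(C_1H\mu^{d-1},\,\Lambda\mu^{5/2}\ell).
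\]
The value of $W$ for this new pair of arguments is $C_1^{-d}W^2\mu^{q/2}$.

Fix $\ell_0>0$, and let $S$ be the supremum of $\Psi W^{1/3}$ over $H>0$ and $\ell\ge\ell_0$. It is finite, because $\Psi\lesssim\min\{1,1/(\ell_0W)\}$. Take a third independent point $\theta''$ of $X$, and put $\zeta=\theta'-\theta$. Cauchy--Schwarz in $\theta''$ gives, for $W\ge1$ and $\ell\ge\ell_0$,
\begin{align*}
\Psi^2&\le\Pr\{\theta''-\theta\in U,\ \theta''-\theta'\in U\}\le\E\min\{1,|U\cap(\zeta+U)|/V\}\\
&\lesssim\Lambda/W+S\sum_\mu(W^2\mu^{q/2})^{-1/3}\lesssim(1+S)\,W^{-2/3}.
\end{align*}
For $W<1$ we have $\Psi W^{1/3}\le1$. Hence $S^2\lesssim1+S$, so $S\lesssim1$ independently of $\ell_0$. This proves (\ref{tang}).

If $\zeta\notin\mathcal T(1/\ell,\ell)$, the part of $J$ where $|f_\zeta|\le1/\ell$ consists of $O(1)$ intervals shorter than $\ell$. On the rest of $J$, integrate by parts over each monotone piece. Together these give $|\int_Je(P_\zeta)|\lesssim\ell$. For $H=1/\ell$ we have $W=V\ell^{p_d}$, so (\ref{tang}) yields
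\[
\Phi\lesssim\int_0^\infty\ell\,\min\{1,(V\ell^{p_d})^{-1/3}\}\,d\ell\lesssim V^{-2/p_d}.
\]
The integral converges because $p_d\ge10$. By (\ref{Phi}), $V\lesssim Q^{p_d}$. \hfill$\square$

\lead{Proof of Theorem 2.} Normalize each statistic so that $\|A\|_F=1$, and compare the data $w$ and $s+w$ with the same noise. The variable $w^*Aw$ is a linear combination of independent exponentials, so it is log-concave, and its variance is $1$. Such a variable has density at most $1$ (Lov\'asz \& Vempala 2007, Lemma 5.5). Adding the signal changes it by $s^*As+2\,{\rm Re}\,s^*Aw$, which has mean square
\[
\kappa=(s^*As)^2+2s^*A^2s .
\]
For any $y>0$, a test therefore changes its answer with probability at most $2y+\kappa/y^2$.

Call $A$ {\it sensitive} to $\theta$ if $\kappa>\kappa_0=1/(32000m^3)$. With $y=1/(40m)$, an insensitive test changes its answer with probability at most $1/(10m)$. So with probability at least $0.8$, three things happen together: $\theta$ is discarded on $w$, it is kept on $s+w$, and all its insensitive tests agree on the two data sets. Its tree must then reach a sensitive statistic on $w$, since otherwise it would follow the same path on both.

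Sensitivity requires $|s^*As|\ge\kappa_0/4$ or $s^*A^2s\ge\kappa_0/4$. Write $s=\sqrt R\,Du_\theta$ with $D={\rm diag}(a_n)$. Apply Lemma~2 to $\pm D^*AD/C_a^2$ and $D^*A^2D/C_a^2$, with $Q=4C_a^2R/\kappa_0$. Each statistic is then sensitive to a fraction $\lesssim1/B(m^3R)$ of $\Theta$. The statistics evaluated in noise are together sensitive to an expected fraction of at least $0.8$. Their expected number is therefore $\gtrsim B(m^3R)$. \hfill$\square$

\medskip
Lemma~2 also fixes the statistical threshold, through the standard truncated second-moment argument. Let $R=(1-\varepsilon)\ln M$, fix $a$, and let $M\to\infty$. With $A$ of rank one, the lemma shows that a given signal has inner product at least $1/R$ in modulus with a fraction $\lesssim R^{4\sigma_d}/M$ of the others. Greedy selection gives $M'\gtrsim M/R^{4\sigma_d}$ signals with smaller pairwise inner products.

Let $\mathcal L_i$ be their likelihood ratios, each set to zero where it exceeds $\exp(R+R^{3/4})$. Under signal $i$ the untruncated logarithm has mean $R$ and variance $2R$. Hence in noise $\E\mathcal L_i\to1$ and $\E\mathcal L_i^2\le\exp(R+R^{3/4})=o(M')$, while $\E\mathcal L_i\mathcal L_k\le e^{2/R}$ for $i\ne k$. The average likelihood ratio thus tends to $1$ in $L^1$, and no test separates this mixture of signals from noise.

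Table~\ref{tab} compares Theorem~1 with the best earlier scalings known to me. Consider the cost model of Cutler et al.\ (2005) and Prix \& Shaltev (2012). A first StackSlide stage with $K$ segments of length $\delta$, spanning $\alpha=K\delta$, needs $R\alpha\gtrsim\sqrt K$. It has $\gtrsim(N_1\delta)(N_2\delta\alpha)$ templates, each costing $K$ additions. Whatever stages follow, its cost is
\[
\gtrsim N_1N_2\,\alpha^3/K\gtrsim N_1N_2\sqrt K/R^3\ge N_1N_2/R^3 .
\]
For coherent pruning, Kumar \& Zackay (2026, eq.~4) estimate a cost proportional to the template count at the duration where the signal-to-noise ratio is about one. That duration is $1/R$, and the count is $\max_jM_j/R^{p_j}\ge N_1N_2/R^3$.

\begin{table}
\begin{center}
\caption{Cost of excluding strength $R$, without logarithms or the near-linear term in Theorem~1, for $N_2\ge R^2$. The third column is optimal among $m$-quadratic searches with bounded $m$.}
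\label{tab}
\begin{tabular}{lccc}
\hline
Range & StackSlide or pruning & Theorem 1 & Saving\\
\hline
$d=2$ or $N_3\le R^2$ & $N_1N_2/R^3$ & $N_1N_2/R^4$ & $R$\\
$R^2\le N_3\le R^3$ & $N_1N_2/R^3$ & $N_1N_2N_3/R^6$ & $R^3/N_3$\\
$N_3\ge R^3$ & $\max_jM_j/R^{p_j}$ & $\max_jM_j/R^{p_j}$ & $1$\\
\hline
\end{tabular}
\end{center}
\end{table}

In the first row, a budget $\mathcal C$ previously allowed a limit $h_0\propto(N_1N_2/\mathcal C)^{1/6}$. It now allows $h_0\propto(N_1N_2/\mathcal C)^{1/8}$ up to logarithms, provided $\mathcal C$ exceeds the near-linear term and $R$ stays in the range of Theorem~1. The improvement grows without bound. For example, with $d=2$, $N_1\asymp N_2\asymp N$ and $\mathcal C=N^{5/4}$, the limit falls from $N^{1/8}$ to $N^{3/32+o(1)}$ times that of a targeted search.

The law also puts a value on electromagnetic information. For $N_2\ge R^2$, the all-sky $B(R)$ exceeds that of a directed search over frequency and spin-down by the factor $\max\{1,N_3/R^2,N_3^2/R^6\}$. A sky position therefore saves far less than the factor $N_3^2$ by which it reduces the coherent template count.

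Further work is needed before these results can deepen an observational limit. The constants in Theorem~1 are large and unoptimized, and no speed-up is claimed at the signal strengths of present searches. The model omits instrumental lines, spin wandering and departures from the linear, circular-orbit phase (\ref{sky}). Theorem~2 weakens as $m$ grows, and it gives no useful bound for Hough number counts, Viterbi tracking or neural networks. It does show that any further gain by a power of $R$ must come from statistics that are not quadratic, or from a number of tests per point that itself grows as a power of $R$.

\begin{thebibliography}{}
\bibitem[]{a} Abac, A.~G., et al.\ 2026a, arXiv:2603.25808
\bibitem[]{b} Abac, A.~G., et al.\ 2026b, arXiv:2603.14168
\bibitem[]{c} Abbott, R., et al.\ 2022, \textit{ApJ}, 935, 1
\bibitem[]{d} Brady, P.~R., \& Creighton, T.\ 2000, \textit{Phys.\ Rev.\ D}, 61, 082001
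\bibitem[]{e} Cuenin, J.-C., Denson, J., \& Hickman, J.\ 2026, arXiv:2610.02596
\bibitem[]{f} Cutler, C., Gholami, I., \& Krishnan, B.\ 2005, \textit{Phys.\ Rev.\ D}, 72, 042004
\bibitem[]{g} Dergachev, V.\ 2010, \textit{Class.\ Quantum Grav.}, 27, 205017
\bibitem[]{h} Dergachev, V., \& Papa, M.~A.\ 2019, \textit{Phys.\ Rev.\ Lett.}, 123, 101101
\bibitem[]{i} Dhurandhar, S., Krishnan, B., Mukhopadhyay, H., \& Whelan, J.~T.\ 2008, \textit{Phys.\ Rev.\ D}, 77, 082001
\bibitem[]{j} Frank, R.~L., \& Sabin, J.\ 2017, \textit{Amer.\ J.\ Math.}, 139, 1649
\bibitem[]{k} Kumar, P., \& Zackay, B.\ 2026, arXiv:2607.07700
\bibitem[]{l} Lov\'asz, L., \& Vempala, S.\ 2007, \textit{Random Struct.\ Algorithms}, 30, 307
\bibitem[]{m} Prix, R., \& Shaltev, M.\ 2012, \textit{Phys.\ Rev.\ D}, 85, 084010
\bibitem[]{n} Riles, K.\ 2012, in \textit{Neutron Stars and Pulsars: Challenges and Opportunities after 80 years}, IAU Symp.\ 291, ed.\ J.~van Leeuwen
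\bibitem[]{o} Siemion, A.~P.~V., et al.\ 2013, \textit{ApJ}, 767, 94
\bibitem[]{p} Stein, E.~M.\ 1993, \textit{Harmonic Analysis} (Princeton Univ.\ Press)
\bibitem[]{q} Taylor, J.~H.\ 1974, \textit{A\&AS}, 15, 367
\bibitem[]{r} Titchmarsh, E.~C.\ 1986, \textit{The Theory of the Riemann Zeta-Function}, 2nd edn (Oxford Univ.\ Press)
\bibitem[]{s} Wette, K., Walsh, S., Prix, R., \& Papa, M.~A.\ 2018, \textit{Phys.\ Rev.\ D}, 97, 123016
\end{thebibliography}

\end{document}
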